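\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hm}{\hat\mu}

\title{On the Price of Commitment: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garivier, Kaufmann and Lattimore determined the optimal regret of fixed-design, explore-then-commit and fully sequential strategies in two-armed Gaussian bandits, and found that committing doubles the regret. We give a short, self-contained proof of this characterisation, including its finite-time and minimax guarantees. The algorithms are unchanged and the bounds are at least as good. The hard step of the original proof is a boundary-crossing estimate. We obtain a stronger one by applying Jensen's inequality to a Cauchy mixture of exponential martingales. The argument needs no peeling, reflection principle or Brownian motion, and it also applies to sub-Gaussian noise.
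\end{abstract}

\section{Introduction}

An advertiser with two versions of a message can run a balanced trial and then keep the winner, or can go on reallocating the audience until the campaign ends. \citet{GKL16} computed exactly how much the first policy costs. Our purpose is to show that their answer, with all its non-asymptotic refinements, has a brief and elementary proof.

In each round $t=1,\dots,T$ an agent selects an arm $A_t\in\{1,2\}$ and observes $Z_t\sim\mathcal N(\mu_{A_t},1)$. The regret of a strategy $\pi$ is
\[
R^\pi_\mu(T)=\E_\mu\Big[\sum_{t=1}^T\big(\max\{\mu_1,\mu_2\}-\mu_{A_t}\big)\Big].
\]
Let $\Delta=|\mu_1-\mu_2|$. When $\Delta$ is unknown, the best rate is $2\log(T)/\Delta$ \citep{LR85}, and it becomes $4\log(T)/\Delta$ for strategies that explore and then commit. When $\Delta$ is known, both rates are divided by four.

The difficulty lies in the upper bounds, which must have the exact leading constant and also be of order $\sqrt T+\Delta$ uniformly. Three of the algorithms achieve this with a confidence width $\sqrt{2\log(T/n)/n}$ of the type introduced by \citet{Lai87}. One must then bound the probability that a sample mean ever leaves this width by a margin $\eps$. \citet{GKL16} do so with the reflection principle, peeling on a tuned grid, and an integral split into three ranges. \citet{MG17} also use peeling, and enlarge the width. \citet{Lat18}, for a different index, relies on a theorem of \citet{Ler86} about Brownian motion. \citet{JXXG21} reach the fully sequential rates with new multi-stage algorithms. The closest work is that of \citet{RZ24}. For Gaussian noise and a slightly larger width, they prove a crossing bound of order $1/(T\eps^2)$ by a non-asymptotic form of nonlinear renewal theory, in which likelihood ratios are integrated over the drift. Their constant, and their regret bound for the corresponding index, are sharper than ours.

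We get the bound $8/(T\eps^2)$, for the original width, from a single martingale. Mix $e^{\lambda S_n-n\lambda^2/2}$ over a Cauchy law of scale $\rho$, where $S_n$ is the random walk. Since the Cauchy density is the reciprocal of a quadratic, Jensen's inequality shows at once that the mixture is at least
\[
\sqrt{\frac2\pi}\;\frac{\rho\sqrt n\;e^{S_n^2/(2n)}}{1+n\rho^2+S_n^2/n}\,.
\]
For $\rho=\eps\sqrt{2\log(T\eps^2)}$ this is at least a constant times $T\eps^2$ everywhere beyond the boundary, and Ville's inequality finishes the proof. Each regret bound then takes a few lines.

The method of mixtures is due to \citet{Rob70} and \citet{RS70}; see \citet{HRMS21} for a modern account. Cauchy priors for testing a normal mean go back to \citet{Jef61}. Our contribution is this choice of mixture and its use on Lai's boundary. To count suboptimal draws we borrow a device of \citet{RZ24}, which replaces all normalised sample means by one Gaussian variable. The algorithms, the basic regret decompositions, the fixed-design computation and the alternatives used in the lower bounds come from \citet{GKL16}. The lower bounds were already short, and have recently been revisited by \citet{Bal26}. We derive them from a one-line variant of the inequality of \citet{BH79}.

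\section{Notation and Summary of Results}\label{sec:summary}

The horizon $T\ge2$ is known, and a strategy may depend on it. Put $\cH=\mathbb R^2$ and $\cH_\Delta=\{\mu:|\mu_1-\mu_2|=\Delta\}$. We assume $\Delta>0$, as the regret is zero otherwise. We write $N_i(t)$ for the number of draws of arm $i$ in the first $t$ rounds, $\hm_{i,n}$ for the average of its first $n$ rewards, and $\cF_t$ for the history, including any independent randomisation. Let $\log_+=\max\{0,\log\}$ and, for $1\le n\le T$,
\[
\beta_T(n)=\sqrt{\frac2n\log\frac Tn}\,,\qquad U_{i,n}=\hm_{i,n}+\beta_T(n),\qquad D_n=n(\hm_{1,n}-\hm_{2,n}).
\]

An \emph{explore-then-commit} (ETC) strategy alternates between the arms up to an even stopping time $\tau$, and afterwards plays an $\cF_\tau$-measurable arm $\hat a$. It has a \emph{fixed design} if $\tau$ is deterministic. A strategy is \emph{uniformly efficient} on $\cS\in\{\cH,\cH_\Delta\}$ if $R^\pi_\mu(T)=o(T^\alpha)$ for all $\mu\in\cS$ and $\alpha>0$. The main result of \citet{GKL16} is the following table of constants $C$.
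\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|ccc|}
\hline
 & all strategies & ETC & fixed design\\ \hline
$\cH$ (unknown gap) & $2$ & $4$ & $\infty$\\
$\cH_\Delta$ (known gap) & $1/2$ & $1$ & $4$\\ \hline
\end{tabular}
\end{center}
Every uniformly efficient strategy of the given class satisfies $\liminf_T R^\pi_\mu(T)/\log T\ge C/\Delta$ at every $\mu\in\cS$. Each finite entry is attained by an explicit strategy, which has a finite-time bound with leading constant $C$ and regret $O(\sqrt T)+\Delta$ uniformly in $\mu$.

Sections~\ref{sec:etc} and~\ref{sec:seq} state this as eight theorems, numbered as in the original paper. Section~\ref{sec:comp} checks that they imply the original bounds. The proofs are in the appendices, with the crossing estimate in Appendix~\ref{app:dev}.

\section{Explore-Then-Commit Strategies}\label{sec:etc}

All algorithms in this section commit to the arm with the larger sample mean.

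\paragraph{Fixed Designs.}
Let $R^n_\mu(T)$ be the regret for $\tau=2n$. Define $w>0$ by $we^w=T^2\Delta^4/(32\pi)$, and let $\bar n=\lceil 2w/\Delta^2\rceil$.

\begin{theorem}\label{th:fixed}
For $\mu\in\cH_\Delta$ we have $R^{\bar n}_\mu(T)\le\min\{T\Delta/2,\,2\sqrt T\}+\Delta$. If $T\Delta^2>4\sqrt{2\pi}$, then
\[
R^{\bar n}_\mu(T)\le\frac4\Delta\log\frac{T\Delta^2}{4.46}-\frac2\Delta\log\log\frac{T\Delta^2}{4\sqrt{2\pi}}+\Delta .
\]
If $\eps>0$ and $1\le n\le4(1-\eps)\log(T)/\Delta^2$, then
\[
R^n_\mu(T)\ge\Big(1-\frac2{n\Delta^2}\Big)_+\Big(1-\frac{8\log T}{T\Delta^2}\Big)_+\frac{\Delta T^\eps}{2\sqrt{\pi\log T}}\,.
\]
For a uniformly efficient fixed design, with any decision rule, $\liminf_T R^\pi_\mu(T)/\log T$ is at least $4/\Delta$ if $\cS=\cH_\Delta$ and infinite if $\cS=\cH$. Moreover $\min_{1\le n\le T}R^n_\mu(T)\sim4\log(T)/\Delta$.
\end{theorem}

\paragraph{Sequential Stopping with a Known Gap.}
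SPRT-ETC runs the test of \citet{Wal45}. It stops at $\tau=2n$ for the first $n\ge1$ with $\Delta|D_n|\ge\log(T\Delta^2)$.

\begin{theorem}\label{th:sprt}
If $T\Delta^2\ge1$, the regret of SPRT-ETC is at most
\[
\frac{\log(T\Delta^2)+2}{\Delta}+\Delta .
\]
If $T\Delta^2<1$, it is at most $T\Delta/2+\Delta$. It never exceeds $2\sqrt T+\Delta$.
\end{theorem}

\begin{theorem}\label{th:lbk}
An ETC strategy that is uniformly efficient on $\cH_\Delta$ has $\liminf_T R^\pi_\mu(T)/\log T\ge1/\Delta$ at every $\mu\in\cH_\Delta$.
\end{theorem}

\paragraph{Sequential Stopping with an Unknown Gap.}
Not knowing the gap costs a factor of four.

\begin{theorem}\label{th:lbu}
An ETC strategy that is uniformly efficient on $\cH$ has $\liminf_T R^\pi_\mu(T)/\log T\ge4/\Delta$ at every $\mu$ with gap $\Delta>0$.
\end{theorem}

BAI-ETC stops at $\tau=2n$ for the first $n\le T/2$ with $|\hm_{1,n}-\hm_{2,n}|\ge\sqrt2\,\beta_{T/2}(n)$. If there is no such $n$, it explores until the horizon.

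\begin{theorem}\label{th:bai}
The regret of BAI-ETC is at most
\[
\frac{4\log_+(T\Delta^2/4)+36}{\Delta}+\Delta ,
\]
and at most $7\sqrt T+\Delta$.
\end{theorem}

\section{Fully Sequential Strategies}\label{sec:seq}

The second half of the next statement is the bound of \citet{LR85}.

\begin{theorem}\label{th:lball}
For any strategy that is uniformly efficient on $\cS$ and any $\mu\in\cS$ with gap $\Delta>0$, $\liminf_T R^\pi_\mu(T)/\log T$ is at least $1/(2\Delta)$ if $\cS=\cH_\Delta$, and at least $2/\Delta$ if $\cS=\cH$.
\end{theorem}

Both algorithms below start by drawing each arm once. Ties are broken arbitrarily, and $N_i$ denotes the current number of draws of arm $i$.

\paragraph{Known Gaps.}
Let $\eps_T=\frac\Delta4\log^{-1/8}(e+T\Delta^2)$. In each round, let $i$ be the less drawn arm and $j$ the other one. $\Delta$-UCB draws $i$ if $U_{i,N_i}\ge\hm_{j,N_j}+\Delta-2\eps_T$, and draws $j$ otherwise.

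\begin{theorem}\label{th:ducb}
With $\gamma=2\Delta-3\eps_T$, the regret of $\Delta$-UCB is at most
\[
\Delta\Big(\frac{2\log_+(T\gamma^2)+2}{\gamma^2}+\frac{12}{\eps_T^2}+1\Big).
\]
It is asymptotic to $\log(T)/(2\Delta)$ and never exceeds $18\sqrt T+\Delta$.
\end{theorem}

\paragraph{Unknown Gaps.}
UCB$^*$ draws an arm that maximises $U_{i,N_i}$.

\begin{theorem}\label{th:ucb}
For every $\eps\in(0,\Delta)$, with $\gamma=\Delta-\eps$, the regret of UCB$^*$ is at most
\[
\Delta\Big(\frac{2\log_+(T\gamma^2)+2}{\gamma^2}+\frac{8}{\eps^2}+1\Big).
\]
It is asymptotic to $2\log(T)/\Delta$ and never exceeds $8\sqrt T+\Delta$.
\end{theorem}

\section{Comparison with the Original Bounds}\label{sec:comp}

The coefficients of $\sqrt T$ compare as follows.
\begin{center}
\begin{tabular}{|l|ccccc|}
\hline
 & fixed design & SPRT-ETC & BAI-ETC & $\Delta$-UCB & UCB$^*$\\ \hline
\citet{GKL16} & $2.04$ & $10/\sqrt e$ & $32$ & $328$ & $33$\\
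this paper & $2$ & $2$ & $7$ & $18$ & $8$\\ \hline
\end{tabular}
\end{center}

The logarithmic bound of Theorem~\ref{th:fixed} is the original one. The positive parts in its lower bound are missing from the original statement. They are needed, since without them the right-hand side diverges as $\Delta\to0$. Theorems~\ref{th:sprt} and~\ref{th:bai} keep the original leading terms, lower the constants, and remove the terms of order $\sqrt{\log(T\Delta^2)}/\Delta$.

The original Theorems~\ref{th:ducb} and~\ref{th:ucb} assume $T\gamma^2\ge2$ and $T\eps^2\ge e^2$, with $\eps=\eps_T$ in the first case. After division by $\Delta$ and omission of some nonnegative terms, their bounds read
\[
\frac{2\log(2T\Delta^2)+2}{\gamma^2}+\frac{80}{\eps_T^2}+5
\qquad\text{and}\qquad
\frac{2L+2\sqrt{\pi L}+2}{\gamma^2}+\frac{16e}{\eps^2}+1,
\]
where $L=\log(T\Delta^2/2)>1$. In both cases our logarithmic term is larger by at most $2\log(2)/\gamma^2$. In the first case this excess is below $2/\eps_T^2$, because $\gamma\ge\eps_T$. In the second it is below $2\sqrt{\pi L}/\gamma^2$. Our bounds therefore imply both.

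\section{Conclusion: Beyond Gaussian Rewards}

\citet{GKL16} left open whether their deviation inequalities survive for sub-Gaussian variables without an enlarged width. For the crossing estimate the answer is yes, since Lemma~\ref{lem}(c) uses only the bound on the moment generating function. The same is true of Lemma~\ref{lem}(a).

In the proof of Lemma~\ref{lem}(b), Chernoff's bound allows $G$ to be replaced by a nonnegative variable with tail $e^{-x^2/2}$. Its first two moments are $\sqrt{\pi/2}$ and $2$, so the bound grows by $\big(1+2\sqrt{\pi\log_+(T\gamma^2)}\big)/\gamma^2$. Hence BAI-ETC, $\Delta$-UCB and UCB$^*$ keep their asymptotic upper bounds, and their $O(\sqrt T)+\Delta$ guarantees, under $1$-sub-Gaussian noise. We have not considered the extensions to more arms that are discussed at the end of the original paper.

\appendix

\section*{Conventions for the Proofs}

We take $\mu_1=\mu_2+\Delta$; every argument is unchanged if the labels are swapped. Thus $R^\pi_\mu(T)=\Delta\E_\mu[N_2(T)]$, and $D_n$ is a random walk with $\mathcal N(\Delta,2)$ steps. Let $G$ be a standard Gaussian variable, with density $\phi$ and distribution function $\Phi$. We use two textbook facts:
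\begin{itemize}
\item the inequality of \citet{Vil39}: a nonnegative supermartingale with $M_0=1$ satisfies $\P(\exists n:M_n\ge x)\le1/x$ for all $x>0$;
\item the Mills bounds: $(1-y^{-2})\phi(y)/y\le\Phi(-y)\le\phi(y)/y$ for all $y>0$.
\end{itemize}

An ETC strategy draws arm $2$ at most once in each exploration pair, and starts pair $n+1$ only if $\tau>2n$ and $T>2n$. Hence
\begin{equation}\label{eq:etc}
R^\pi_\mu(T)\le\Delta+\Delta\sum_{1\le n\le T/2}\P_\mu(\tau>2n)+T\Delta\,\P_\mu(\tau\le T,\ \hat a=2).
\end{equation}

Put $z=\Delta\sqrt T$. Suppose that $R^\pi_\mu(T)\le\Delta+f(z)/\Delta$, where $f(c)\le c^2$ and $f(z)/z$ decreases on $[c,\infty)$. Using this bound for $z\ge c$, and $R^\pi_\mu(T)\le T\Delta=z\sqrt T$ for $z<c$, we get
\begin{equation}\label{eq:minimax}
R^\pi_\mu(T)\le c\sqrt T+\Delta .
\end{equation}
In each application below, the monotonicity follows from the evident inequality $zf'(z)\le f(z)$.

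\section{Proof of the Lower Bounds (Theorems~\ref{th:lbk}, \ref{th:lbu}, \ref{th:lball} and Fixed Designs)}\label{app:lb}

Let $\pi$ be uniformly efficient on $\cS$, and let $\mu'\in\cS$ satisfy $\mu'_2=\mu'_1+\eta$ with $\eta>0$. Let $\sigma\le T$ be a stopping time such that $V=N_2(T)/T$ is $\cF_\sigma$-measurable. On $\cF_\sigma$ the density of $\P_{\mu'}$ with respect to $\P_\mu$ is $e^{-\ell}$, where
\[
\ell=\sum_{t\le\sigma}\Big((\mu_{A_t}-\mu'_{A_t})(Z_t-\mu_{A_t})+\tfrac12(\mu_{A_t}-\mu'_{A_t})^2\Big).
\]
The first summands are martingale increments under $\P_\mu$, so they do not contribute to $\E_\mu[\ell]$. Since $\max\{0,\ell\}\le\ell+e^{-\ell}$ and $\E_\mu[e^{-\ell}]=1$, Jensen's inequality gives
\begin{equation}\label{eq:com}
\frac{R^\pi_\mu(T)}{T\Delta}+\frac{R^\pi_{\mu'}(T)}{T\eta}
=\E_\mu\big[V+(1-V)e^{-\ell}\big]\ge\E_\mu\big[\min\{1,e^{-\ell}\}\big]\ge e^{-\E_\mu[\ell]-1}.
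\end{equation}
The left-hand side is $o(T^{\alpha-1})$ for every $\alpha>0$. Therefore $\liminf_T\E_\mu[\ell]/\log T\ge1$.

\paragraph{General strategies.}
Take $\sigma=T$ and $\mu'=(\mu_1,\mu_1+\eta)$. Only arm $2$ moves, by $\Delta+\eta$, so $\E_\mu[\ell]=(\Delta+\eta)^2R^\pi_\mu(T)/(2\Delta)$. Hence
\[
\liminf_T\frac{R^\pi_\mu(T)}{\log T}\ge\frac{2\Delta}{(\Delta+\eta)^2}\,.
\]

\paragraph{ETC strategies.}
Take $\sigma=\tau\wedge T$, at which time all remaining actions are determined. Take $\mu'=(m-\eta/2,\,m+\eta/2)$ with $m=(\mu_1+\mu_2)/2$. Both arms move by $(\Delta+\eta)/2$, so $\E_\mu[\ell]=(\Delta+\eta)^2\E_\mu[\sigma]/8$. Since $\sigma\le2N_2(T)+1$,
\[
\liminf_T\frac{R^\pi_\mu(T)}{\log T}\ge\frac{4\Delta}{(\Delta+\eta)^2}\,.
\]
In both displays, take $\eta=\Delta$ if $\cS=\cH_\Delta$, and let $\eta\downarrow0$ if $\cS=\cH$. This proves Theorems~\ref{th:lbk}, \ref{th:lbu} and~\ref{th:lball}.

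\paragraph{Fixed designs.}
Let $\tau=2n$, where $n$ depends on $T$. Uniform efficiency forces $2n\le T$ for large $T$. With $\sigma=2n$ and $\mu'=(\mu_2,\mu_1)$ we have $\ell=\Delta D_n$, so the left-hand side of \eqref{eq:com} is at least $\P_\mu(\ell\le0)=\Phi(-\Delta\sqrt{n/2})$. As $\log\Phi(-y)\sim-y^2/2$, we get $\liminf_T n/\log T\ge4/\Delta^2$. If $\cS=\cH$, the same sequence $n$ satisfies this for every gap, so $n/\log T\to\infty$. Both claims now follow from $R^\pi_\mu(T)\ge\Delta n$.

\section{Proof of Theorem~\ref{th:fixed}}

For $2n\le T$,
\begin{equation}\label{eq:fixed}
R^n_\mu(T)=\Delta n+\Delta(T-2n)\,\Phi\big(-\Delta\sqrt{n/2}\big),
\end{equation}
while $R^n_\mu(T)\le\Delta n$ for $2n>T$. Hence $R^{\bar n}_\mu(T)\le\Delta+h(\sqrt w)/\Delta$, where $h(y)=2y^2+z^2\Phi(-y)$. The derivative $4y-z^2\phi(y)$ increases on $[0,\infty)$ and vanishes at $\sqrt w$, which therefore minimises $h$. The first claim follows from $h(0)=z^2/2$ and $h(\sqrt{z/2})\le2z$, the latter because $\Phi(-y)\le1/(2y^2)$.

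The upper Mills bound gives $h(\sqrt w)\le2w+4$. Let $A=z^2/(4\sqrt{2\pi})>1$. Then $2\log A=w+\log w\le(1+1/e)w$. Inserting this lower bound on $w$ into $w=2\log A-\log w$ yields
\[
2w+4\le4\log A-2\log\log A+2\log\frac{e^2+e}2\,.
\]
This gives the second claim, because $(e^2+e)/2<5.0537<32\pi/4.46^2$.

For the third claim we may assume that both brackets are positive, so that $2n<T$. Apply the lower Mills bound in \eqref{eq:fixed}, with $y^2=n\Delta^2/2\le2(1-\eps)\log T$ and $T-2n\ge T-8\log(T)/\Delta^2$.

The asymptotic lower bounds were proved in Appendix~\ref{app:lb}. Finally, the minimising $n$ has regret at most $(4+o(1))\log(T)/\Delta$, so $2n\le T$ for large $T$. By \eqref{eq:fixed} its regret is then the same throughout $\cH_\Delta$. It is thus uniformly efficient, and the lower bound applies to it.

\section{Proof of Theorem~\ref{th:sprt}}

If $z<1$, the test stops after one pair and errs with probability at most $1/2$. The regret is then at most $\Delta+T\Delta/2$.

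Otherwise let $L=\log(T\Delta^2)\ge0$. Since $e^{-\Delta D_n}$ is a martingale, Ville's inequality bounds the probability of a wrong commitment by $e^{-L}=1/(T\Delta^2)$. Solving a quadratic inequality in $\Delta\sqrt n$ gives
\[
\P_\mu(\tau>2n)\le\P\big(n\Delta^2+\Delta\sqrt{2n}\,G<L\big)\le\P(n\Delta^2\le X^2),
\qquad X=\sqrt{L+G^2/2}-G/\sqrt2 .
\]
These probabilities sum to at most $\E[X^2]/\Delta^2$. The cross term in $X^2$ is odd in $G$, so $\E[X^2]=L+1$. Now \eqref{eq:etc} gives the bound $\Delta+(L+2)/\Delta$. The uniform bound follows from $L+2=2\log z+2\le2z$.

\section{Proof of Theorem~\ref{th:bai}}

The variable $m_n=(\Delta-D_n/n)/\sqrt2$ is the average of $n$ independent standard Gaussians. If $\tau>2n$, then $m_n+\beta_{T/2}(n)\ge\Delta/\sqrt2$. A wrong commitment requires $m_n\ge\beta_{T/2}(n)+\Delta/\sqrt2$ for some $n\le T/2$. Apply Lemma~\ref{lem}(b) and (c) with horizon $T/2$ and $\gamma=\eps=\Delta/\sqrt2$. Then \eqref{eq:etc} bounds the regret by
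\[
\Delta+\frac{4\log_+(z^2/4)+4}{\Delta}+\frac{32}\Delta\,.
\]
For $f(z)=4\log_+(z^2/4)+36$ we have $f(7)<47$, so \eqref{eq:minimax} holds with $c=7$.

\section{Proof of Theorem~\ref{th:ducb}}\label{app:ducb}

Write $\eps=\eps_T\le\Delta/4$, so that $\Delta\le\gamma\le2\Delta$. By Lemma~\ref{lem}(c), the event
\[
\mathcal E=\{U_{1,k}>\mu_1-\eps\text{ for all }k\le T\}
\]
fails with probability at most $8/(T\eps^2)$. Its failure therefore contributes at most $8/\eps^2$ to $\E_\mu[N_2(T)]$.

On $\mathcal E$, suppose that arm $2$ is drawn when its count is $n\ge1$ and the count of arm $1$ is $k$. If arm $2$ is drawn as the less drawn arm, then $k\ge n$ and $U_{2,n}\ge\hm_{1,k}+\Delta-2\eps$. Otherwise $\hm_{2,n}>U_{1,k}-\Delta+2\eps>\mu_2+\eps$. So at least one of the following holds:
\[
U_{2,n}\ge\mu_2+\gamma,\qquad \exists k\ge n:\ \hm_{1,k}\le\mu_1-\eps,\qquad \hm_{2,n}\ge\mu_2+\eps .
\]
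Each $n$ corresponds to at most one draw. Sum the three probabilities over $n$, using Lemma~\ref{lem}(b) for the first and Lemma~\ref{lem}(a) for the others:
\[
\E_\mu[N_2(T)]\le1+\frac{2\log_+(T\gamma^2)+2}{\gamma^2}+\frac{2+2+8}{\eps^2}\,.
\]
As $T\to\infty$ we have $\gamma\to2\Delta$ and $\eps^{-2}=o(\log T)$. Together with Theorem~\ref{th:lball}, this gives the asymptotic rate. Finally, \eqref{eq:minimax} applies with $c=18$ to $f(z)=2\log_+(4z^2)+2+192\log^{1/4}(e+z^2)$, since $f(18)<315$.

\section{Proof of Theorem~\ref{th:ucb}}

Define $\mathcal E$ as in Appendix~\ref{app:ducb}, for the present $\eps$. Its failure again contributes at most $8/\eps^2$ draws in expectation. On $\mathcal E$, a draw of arm $2$ at count $n\ge1$ requires $U_{2,n}>\mu_1-\eps=\mu_2+\gamma$, and Lemma~\ref{lem}(b) gives the stated bound.

For the asymptotic rate, let $T\to\infty$ and then $\eps\downarrow0$, and use Theorem~\ref{th:lball}. For the uniform bound take $\eps=\Delta/2$. Then $f(z)=8\log_+(z^2/4)+40$ and $f(8)<63$, so \eqref{eq:minimax} holds with $c=8$.

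\section{Deviation Inequalities}\label{app:dev}

\begin{lemma}\label{lem}
Let $S_n=\xi_1+\dots+\xi_n$, where the $\xi_k$ are independent and $\E[e^{\lambda\xi_k}]\le e^{\lambda^2/2}$ for all real $\lambda$. Let $m_n=S_n/n$. For all real $T,\eps,\gamma>0$:
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{n\ge1}\P(\exists k\ge n:\ m_k\ge\eps)\le\frac2{\eps^2}$;
\item[(b)] if the $\xi_k$ are standard Gaussian, $\displaystyle\sum_{1\le n\le T}\P\big(m_n+\beta_T(n)\ge\gamma\big)\le\frac{2\log_+(T\gamma^2)+2}{\gamma^2}$;
\item[(c)] $\displaystyle\P\big(\exists\, 1\le n\le T:\ m_n\ge\beta_T(n)+\eps\big)\le\frac8{T\eps^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (a)]
On the $n$th event, the supermartingale $e^{\eps S_k-k\eps^2/2}$ reaches $e^{n\eps^2/2}$. By Ville's inequality the sum is at most $\sum_{n\ge1}e^{-n\eps^2/2}\le2/\eps^2$.
\end{proof}

\begin{proof}[Proof of (b), following \citet{RZ24}]
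The terms with $n\le\gamma^{-2}$ contribute at most $\gamma^{-2}$. For the others, $\sqrt n\,\beta_T(n)\le b:=\sqrt{2\log_+(T\gamma^2)}$, so the $n$th term is at most $\P\big(n\gamma^2\le(G+b)^2\big)$. These terms sum to at most $\E[(G+b)^2]/\gamma^2=(b^2+1)/\gamma^2$.
\end{proof}

\begin{proof}[Proof of (c)]
We may assume $T\eps^2>8$, so that $\kappa:=\sqrt{2\log(T\eps^2)}>2$. By Tonelli's theorem,
\[
M_n=\int_{\mathbb R}e^{\lambda S_n-n\lambda^2/2}\,\frac{\kappa\eps}{\pi(\kappa^2\eps^2+\lambda^2)}\,d\lambda
\]
is a nonnegative supermartingale with $M_0=1$. By Ville's inequality, it suffices to show that $M_n\ge T\eps^2/8$ whenever $m_n\ge\beta_T(n)+\eps$.

Fix such an $n$, and put $y=S_n/\sqrt n$, $u=\eps\sqrt n$ and $r=\kappa u$. Substitute $\lambda=(y+g)/\sqrt n$ and apply Jensen's inequality to $x\mapsto1/x$:
\begin{equation}\label{eq:jensen}
M_n=\sqrt{\frac2\pi}\,e^{y^2/2}\int_{\mathbb R}\frac{r\,\phi(g)\,dg}{r^2+(y+g)^2}
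\ge\sqrt{\frac2\pi}\;\frac{r\,e^{y^2/2}}{1+r^2+y^2}\,.
\end{equation}
The crossing condition says that $y\ge u$ and $T\eps^2\le u^2e^{(y-u)^2/2}$. Therefore
\[
q:=T\eps^2e^{-y^2/2}\le u^2e^{-uy+u^2/2}\le u^2e^{-uy/2}\le u^2e^{-u^2/2}<1 .
\]
Since $y^2=\kappa^2+2\log(1/q)$, we get $y>\kappa$, and hence $q\le u^2e^{-uy/2}\le r^2e^{-r/2}/\kappa^2$. Also $2q\log(1/q)\le2\sqrt q\le2u\le r$. Inserting these two estimates into \eqref{eq:jensen} and using $\kappa^2>4$,
\[
\frac{T\eps^2}{M_n}\le\sqrt{\frac\pi2}\;\frac{q\,(1+\kappa^2+r^2)+2q\log(1/q)}{r}
\le\sqrt{\frac\pi2}\,\Big(\frac{5r+r^3}{4}\,e^{-r/2}+1\Big)<8,
\]
because $re^{-r/2}\le2/e<1$ and $r^3e^{-r/2}\le(6/e)^3<11$.
\end{proof}

\end{document}
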